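\documentclass[reprint,amsmath,amssymb,aps,prd]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dS}{\mathrm{dS}}

\begin{document}

\title{A sharp de Sitter bound on curvature-induced phantom mimicry without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Positive spatial curvature lets a Friedmann universe bounce and superaccelerate without phantom matter. We bound this effect in closed universes with no symmetry, using no energy condition beyond the Null Energy Condition (NEC). If a universe starts from closed Friedmann data with non-negative expansion, and no comoving area falls below its initial size, then its volume never exceeds that of the de Sitter space with the same data. Equality at a single later time forces de Sitter evolution up to that time. The bound extends, with explicit constants, to all initial metrics of positive Ricci curvature and to any amount of contraction. For arbitrary initial data and topology, we prove that the NEC excludes a Big Rip: the comoving elements whose volume diverges at a given finite time have measure zero. Examples show that the dependence of the volume bounds on contraction cannot be removed.
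\end{abstract}

\maketitle

\section{Introduction}
Energy conditions turn the Einstein equations into inequalities that hold for whole classes of matter. The weakest of the classical pointwise conditions is the Null Energy Condition (NEC), $R_{ab}k^ak^b\ge0$ for all null $k^a$. It follows from the Dominant Energy Condition (DEC) and is compatible with accelerated expansion. A phantom fluid, with $\omega=p/\rho<-1$, violates it. Such a fluid can drive the scale factor to infinity in finite time, a Big Rip \cite{CKW}, or the Hubble rate to infinity in infinite time, a Little Rip \cite{FLS}.

A growing Hubble rate need not signal phantom matter, however. In a closed Friedmann (FLRW) universe with curvature radius $\ell a(t)$,
\begin{equation}
\dot H=-\frac12(\rho+p)+\frac{1}{\ell^2a^2}.\label{eq:flrw}
\end{equation}
The last term supports bounces \cite{MPV}, geodesically complete models and apparently phantom expansion \cite{BE1,BE2,Easson}. Cruz and Lepe \cite{CL} contrasted the turnaround of closed dust with the bounce and Big Rip of a closed phantom model, and observed that the apparent horizon is regular at both turning points. In FLRW the mimicry is easy to limit. The NEC prevents the density from growing during expansion, so $H$ stays bounded and no rip occurs \cite{CV,Sengupta}. All of these arguments depend on exact homogeneity and isotropy.

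Without symmetry, the standard upper bounds on the volume of space assume a lower bound on the timelike Ricci curvature throughout the evolution \cite{BR,TG}. The NEC provides no such bound, and the DEC provides one only in terms of the unknown energy density. The NEC does control the areas of light cones \cite{CCM,Grant}, and it obstructs the creation of a small inflating region \cite{FG,VT}.

In this Letter we show that the NEC also controls the volume of space. We obtain a sharp comparison with closed de Sitter space, including its equality case, and we exclude the Big Rip for every compact topology. No symmetry, equation of state or smallness is assumed. The proof combines light-cone focusing with the volume--redshift relation of Chernov and Nemirovski \cite{CN} and with Riemannian comparison geometry on the initial slice. We set $8\pi G=c=1$.

\section{The Mean Expansion and the Null Energy Condition}
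Let $S$ be a compact connected three-manifold without boundary. On $(T_-,T)\times S$, with $T_-<0<T\le\infty$, consider a smooth metric obeying the NEC,
\begin{equation}
ds^2=-N^2dt^2+g_{ij}(dx^i+N^idt)(dx^j+N^jdt),
\end{equation}
where $|\vec N|<N\le1$. The first inequality makes the comoving lines $x=\mathrm{const}$ timelike; they may accelerate and rotate. The second normalizes the clock. It holds for synchronous proper time and can always be arranged by reparametrizing $t$. The slices $S_t$ are Cauchy surfaces, with metric $g_t$, future unit normal $n$ and second fundamental form $K=\nabla n$. We use the following quantities.
\begin{itemize}
\item \textbf{Mean scale factor.} If $V(t)$ is the volume of $S_t$,
\begin{equation}
a=\left[\frac{V(t)}{V(0)}\right]^{1/3},\quad H=\frac{\dot a}{a},\quad Y=\int_0^t a\,dt'.
\end{equation}
\item \textbf{Initial expansion.} $H_0\ge0$ is a constant such that $\tr_\Pi K\le2H_0$ for every two-plane $\Pi$ tangent to $S_0$. One exists by compactness.
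\item \textbf{Comoving volume.} $v(t,x)=\sqrt{\det g_t/\det g_0}$. We write $|U|$ for the $g_0$-volume of $U\subset S$.
\item \textbf{Contraction factor.} $\beta(t)^2$ is the least ratio of the $g_{t'}$-area to the $g_0$-area, over all tangent two-planes and all $0\le t'\le t$. Thus $0<\beta\le1$, and $\beta=1$ if no comoving area falls below its initial size.
\end{itemize}

Spatial averaging \cite{Buchert} does not by itself bound $a$. In synchronous gauge, with expansion $\theta$, shear $\sigma_{ij}$ and mean pressure $p$, it replaces Eq.~(\ref{eq:flrw}) by
\begin{equation}
\dot H=\Big\langle\tfrac16{}^{(3)}\!R-\tfrac12(\rho+p)-\tfrac12\sigma_{ij}\sigma^{ij}\Big\rangle+\tfrac13\operatorname{Var}\theta,
\end{equation}
and neither the curvature term nor the variance is controlled by $a$. We use instead three estimates on past light cones.

Fix $0<\tau<T$ and an event $o\in S_\tau$. For each unit vector $\hat e\in T_oS_\tau$, let $\gamma$ be the past-directed null geodesic with initial velocity $-n+\hat e$. It meets $S_t$ at a point $F(t,\hat e)\in S$, at affine parameter $\lambda(t)$, with velocity
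\begin{equation}
\gamma'=E(t)\,(-n+\nu),\qquad |\nu|=1 .
\end{equation}
Here $E=1+z$ is the redshift factor between normal observers, and $\lambda(t)=\int_t^\tau (N/E)\,dt'$. Define
\begin{equation}
L=\lambda(0),\qquad b=H_0L+\frac{1}{E(0)} .
\end{equation}
An overbar denotes the average over the sky of $o$, that is, over $\hat e$. The norms $\|\cdot\|_q$ use the normalized average over both $\hat e$ and $o\in S_\tau$.

\emph{Redshift.} The volume--redshift relation \cite{CN} reads
\begin{equation}
\|1/E(t)\|_3=a(t)/a(\tau).\label{eq:liouville}
\end{equation}
We recall its proof. Photon momenta $\kappa\in T^*S$ evolve under the Hamiltonian $N|\kappa|-N^i\kappa_i$, whose flow preserves phase-space volume and commutes with rescaling $\kappa$. At time $t$ the set $|\kappa|\le1$ has volume $4\pi V(t)/3$. At time $\tau$ it has become the set $|\kappa|\le1/E(t)$, of volume $4\pi V(\tau)\|1/E(t)\|_3^3/3$. This gives Eq.~(\ref{eq:liouville}).

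The Minkowski and H\"older inequalities now yield
\begin{align}
\|L\|_2&\le\int_0^\tau\Big\|\frac NE\Big\|_2dt\le\int_0^\tau\Big\|\frac1E\Big\|_3dt=\frac{Y(\tau)}{a(\tau)},\label{eq:L}\\
\|b\|_2&\le\frac{1+H_0Y(\tau)}{a(\tau)} .\label{eq:b}
\end{align}
As in the Borde--Guth--Vilenkin argument \cite{BGV}, fast expansion makes past light rays affinely short.

\emph{The region inside the cone.} Let
\begin{equation}
P(t)=\{x\in S:(t,x)\in J^-(o)\},
\end{equation}
and let $G_t$ be the set of directions $\hat e$ for which $(t,F(t,\hat e))\notin I^-(o)$. Standard causal theory \cite{ONeill} gives the following facts. The set $P(t)$ is compact. Every point of $J^-(o)\setminus I^-(o)$ on $S_t$ has the form $F(t,\hat e)$ with $\hat e\in G_t$. The corresponding segment contains no pair of conjugate points, except possibly its two ends.

Let $A$ be the Jacobi matrix on the screen space of such a segment, with $A=0$ and $A'=1$ at $o$. Then $r^2=\det A$ is the $g_t$-area Jacobian of $F(t,\cdot)$. The Raychaudhuri equation and the NEC give $r''\le0$, hence
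\begin{equation}
r'\le r/\lambda\le1 .\label{eq:focus}
\end{equation}
Since $\partial P(t)\subset F(t,G_t)$ and $\lambda(t)\le L$, the area formula gives
\begin{equation}
\operatorname{Area}_{g_0}\partial P(t)\le4\pi\,\beta(\tau)^{-2}\,\overline{L^2},\qquad 0\le t<\tau .\label{eq:area}
\end{equation}

Because comoving lines are timelike, $P(t)$ decreases with $t$, and $P(\tau)$ is a point. A comoving line that leaves $J^-(o)$ at time $t<\tau$ does so at some $F(t,\hat e)$ with $\hat e\in G_t$. Moreover, $|\partial_tF|_{g_t}\le N+|\vec N|\le2$. The $g_0$-volume Jacobian of $(t,\hat e)\mapsto F$ at such a point is therefore at most $2L^2/v$. For measurable $U\subset S$ and $0\le t_1<t_2\le\tau$, we obtain
\begin{equation}
\big|U\cap\big(P(t_1)\setminus P(t_2)\big)\big|\le8\pi\,\overline{L^2}\int_{t_1}^{t_2}\sup_U\frac1v\,dt .\label{eq:sweep}
\end{equation}
In particular, $|P(t)|$ is continuous on $[0,\tau]$.

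\emph{The region outside the cone.} Suppose $\Ric(g_0)\ge2k\,g_0$. Let $c_k$ and $s_k$ solve $f''+kf=0$ with $(f,f')=(1,0)$ and $(0,1)$ at the origin. Let $W_D$ be the set of points outside $P(0)$ at $g_0$-distance at most $D$ from it, where $D\le\pi/\sqrt k$ if $k>0$. Then
\begin{equation}
|W_D|\le\int_{G_0}\int_0^D\big[r\,c_k(s)+b\,s_k(s)\big]_+^2\,ds\,d\hat e .\label{eq:tube}
\end{equation}
Here $r\le L$ is evaluated on $S_0$ and $[\,\cdot\,]_+$ is the positive part. This is a tube estimate of Heintze--Karcher type \cite{HK}. We prove it in Appendix~\ref{sec:app}, allowing for caustics.

Equations~(\ref{eq:focus})--(\ref{eq:tube}) also hold in the universal cover of $S$, with the same proofs and the same functions $L$ and $b$.

\section{Bounces and Rips}

\subsection{Positive Curvature and the de Sitter Bound}
Assume $\Ric(g_0)\ge2\ell^{-2}g_0$, and write the volume of the universal cover of $S_0$ as $2\pi^2\ell^3\mu$. By the theorems of Myers and Bishop, this cover has diameter at most $\pi\ell$, and $0<\mu\le1$. The case $\mu=1$ occurs exactly when $g_0$ has constant curvature $\ell^{-2}$.

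\medskip\noindent\textbf{Theorem 1.} \emph{At every time $0<\tau<T$,}
\begin{equation}
\mu\,a^2\le(1+H_0Y)^2+\frac{Y^2}{\beta^2\ell^2}.\label{eq:main}
\end{equation}
\emph{Consequently, with $H_*^2=H_0^2+[\beta(\tau)\ell]^{-2}$,}
\begin{align}
a(\tau)&\le\mu^{-1/2}\,a_{\dS}\big(\mu^{-1/2}\tau\big),\label{eq:compare}\\
a_{\dS}(t)&\equiv\cosh H_*t+\frac{H_0}{H_*}\sinh H_*t .
\end{align}
\emph{If $\mu=\beta(\tau)=1$, equality holds in Eq.~(\ref{eq:compare}) if and only if the region $0\le t\le\tau$, with its slicing, has the de Sitter metric $-dt^2+a_{\dS}(t)^2g_0$.}
\medskip

To prove this, pass to the universal cover and choose units with $\ell=1$, so that $|S|=2\pi^2\mu$. We use the L\'evy--Gromov inequality \cite{Gromov} in the following form: for $0<\chi<\pi$, a subset of $S$ with volume
\begin{equation}
V_\chi=4\pi\mu\int_0^\chi\sin^2s\,ds
\end{equation}
has boundary area at least $4\pi\mu\sin^2\chi$.

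We also need the inner integral in Eq.~(\ref{eq:tube}) for $k=1$ and $D=\pi$. For $\xi=w\sin\chi$ and $\zeta=w\cos\chi$, with $w\ge0$ and $0\le\chi\le\pi/2$, it is
\begin{align}
\Phi(\xi,\zeta)&=\int_0^\pi[\xi\cos s+\zeta\sin s]_+^2\,ds
=w^2\!\int_\chi^\pi\!\sin^2s\,ds\nonumber\\
&=\tfrac12\big[(\xi^2+\zeta^2)(\pi-\chi)+\xi\zeta\big].
\end{align}
Differentiation gives $\partial_\xi\Phi=\xi(\pi-\chi)$ and $\partial_\zeta\Phi=\zeta(\pi-\chi)+\xi$, so $\Phi$ increases in both arguments. As a function of $(\xi^2,\zeta^2)$ it is homogeneous of degree one, and $\partial\Phi/\partial(\xi^2)=(\pi-\chi)/2$ decreases with $\xi^2$. It is therefore concave in $(\xi^2,\zeta^2)$.

Now fix $o\in S_\tau$ and define $\xi,\zeta>0$, and with them $w$ and $\chi$, by
\begin{equation}
\xi^2=\beta(\tau)^{-2}\,\overline{L^2},\qquad \zeta^2=\overline{b^2}.
\end{equation}
Suppose that $w^2<\mu$. By Eq.~(\ref{eq:area}), every $\partial P(t)$ has area at most $4\pi\xi^2<4\pi\mu\sin^2\chi$. Hence $|P(t)|$ never equals $V_\chi$. Since it is continuous and vanishes at $t=\tau$,
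\begin{equation}
|P(0)|<4\pi\mu\int_0^\chi\sin^2s\,ds .\label{eq:in}
\end{equation}
The complement of $P(0)$ is $W_\pi$. Equation~(\ref{eq:tube}), the monotonicity of $\Phi$ and Jensen's inequality give
\begin{align}
|S\setminus P(0)|&\le4\pi\,\overline{\Phi(L,b)}\le4\pi\,\Phi(\xi,\zeta)\nonumber\\
&<4\pi\mu\int_\chi^\pi\sin^2s\,ds .\label{eq:out}
\end{align}
Adding Eqs.~(\ref{eq:in}) and (\ref{eq:out}) gives $|S|<2\pi^2\mu$, a contradiction. Thus the sky of every observer satisfies
\begin{equation}
\overline{b^2}+\beta(\tau)^{-2}\,\overline{L^2}\ge\mu .\label{eq:sky}
\end{equation}
Averaging over $o$ and using Eqs.~(\ref{eq:L}) and (\ref{eq:b}) proves Eq.~(\ref{eq:main}).

Since $\beta$ is non-increasing, on $[0,\tau]$ we have
\begin{equation}
\sqrt\mu\,\dot Y\le f(Y)\equiv\sqrt{1+2H_0Y+H_*^2Y^2}.\label{eq:ode}
\end{equation}
The function $Y_{\dS}=\int_0^ta_{\dS}\,dt'$ solves $\dot Y=f(Y)$. Separation of variables gives $Y(t)\le Y_{\dS}(t/\sqrt\mu)$. Inserting this in Eq.~(\ref{eq:ode}) gives Eq.~(\ref{eq:compare}), because $f$ is strictly increasing.

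Finally, let $\mu=\beta(\tau)=1$ and $a(\tau)=a_{\dS}(\tau)$. At time $\tau$ the chain $a\le f(Y)\le f(Y_{\dS})=a_{\dS}$ consists of equalities. The second gives $Y(\tau)=Y_{\dS}(\tau)$, and since $a\le a_{\dS}$, the two scale factors agree on $[0,\tau]$. The first forces equality throughout Eq.~(\ref{eq:L}). By continuity, for each $t\in[0,\tau]$ we then have $N=1$ and $E(t)=a(\tau)/a(t)$ on every ray.

These rays pass through every point of $S_t$ in every direction. When $N=1$ they obey $d\ln E/dt=-K(\nu,\nu)$, so $K=(\dot a/a)g_t$. In coordinates carried along $n$, the metric is $-dt^2+a_{\dS}^2g_0$. This is de Sitter space, because $g_0$ has constant curvature $\ell^{-2}$ and $\dot a_{\dS}^2+\ell^{-2}=H_*^2a_{\dS}^2$. The converse is immediate, and the proof is complete.

\subsection{Arbitrary Data and the Absence of a Big Rip}
We now drop the curvature assumption on $S_0$.

\medskip\noindent\textbf{Theorem 2.} \emph{Suppose that at least one of the following holds:}
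\begin{enumerate}
\item[(i)] \emph{the fundamental group of $S$ is infinite;}
\item[(ii)] \emph{$\beta_0\equiv\inf_t\beta(t)>0$;}
\item[(iii)] \emph{$m\equiv\int_0^T\sup_U(1/v)\,dt<\infty$ for some measurable $U\subset S$ with $|U|>0$.}
\end{enumerate}
\emph{Then $a(t)\le Ce^{Ct}$ on $[0,T)$. The constant $C$ depends only on $(S,g_0)$ and $H_0$, together with $\beta_0$ in case (ii), or $|U|$ and $m$ in case (iii).}
\medskip

For the proof, choose $k\le0$ with $\Ric(g_0)\ge2k\,g_0$ and put $Q=\overline{L^2}+\overline{b^2}$. For each fixed $D$, Eq.~(\ref{eq:tube}) gives $|W_D|\le C_DQ$, with $C_D$ depending only on $k$ and $D$. We show that $Q$ has a positive lower bound independent of $o$ and $\tau$.

In case (i), work in the universal cover. It is not compact, so some point lies at distance exactly $1$ from the compact set $P(0)$. The open unit ball around that point is contained in $W_2$. Since $S$ is compact, the volumes of unit balls in the cover have a positive lower bound, which then also bounds $C_2Q$ from below.

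In the other two cases, work on $S$ and let $D$ be its $g_0$-diameter. For (ii), let $I>0$ be the infimum of the boundary areas of sets of volume $|S|/2$. If $4\pi\beta_0^{-2}Q\ge I$, we are done. Otherwise Eq.~(\ref{eq:area}) and continuity give $|P(0)|<|S|/2$, and so $C_DQ\ge|S|/2$. For (iii), Eq.~(\ref{eq:sweep}) gives
\begin{equation}
|U|\le|W_D|+|U\cap P(0)|\le(C_D+8\pi m)\,Q .
\end{equation}

Averaging the lower bound on $Q$ over $o$, and using Eqs.~(\ref{eq:L}) and (\ref{eq:b}), we find $\dot Y=a\le C(1+Y)$. Hence $1+Y\le e^{Ct}$, and the theorem follows.

In an inhomogeneous universe, a Big Rip is naturally detected by the divergence of comoving volume elements \cite{SBW}. For this notion no auxiliary hypothesis is needed.

\medskip\noindent\textbf{Corollary.} \emph{Let $T<\infty$. Under the NEC alone, the set of $x$ for which $v(t,x)\to\infty$ as $t\to T$ has measure zero. Moreover, $V$ can be unbounded on $[0,T)$ only if the fundamental group of $S$ is finite and $\inf_{0\le t<T}v(t,x)=0$ for almost every $x$.}
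\medskip

Indeed, suppose $\inf_tv>0$ on a set of positive measure. Then for some $c>0$ the set $U=\{x:\inf_tv\ge c\}$ has positive measure, and (iii) holds with $m\le T/c$. Together with (i), this proves the second assertion. If $v\to\infty$ on a set of positive measure, then $\inf_tv>0$ there, while Fatou's lemma gives $V\to\infty$. This contradicts the second assertion and proves the first.

When $T=\infty$, each of (i)--(iii) excludes a Little Rip, since $H\to\infty$ is incompatible with $a\le Ce^{Ct}$.

\section{The Apparent Horizon as a Limit on Expansion}
Take closed FLRW initial data, with curvature radius $\ell$ and $K=H_0g_0$, and suppose $\beta=1$. The stresses and the later geometry may be arbitrarily inhomogeneous. The constant in Theorem~1 is then
\begin{equation}
H_*=\sqrt{H_0^2+\ell^{-2}}=\sqrt{\rho_0/3}=1/r_{\mathrm{app}},
\end{equation}
where $\rho_0$ is the initial density and $r_{\mathrm{app}}$ is the initial apparent-horizon radius, the length singled out in Ref.~\cite{CL}. This radius limits all later growth:
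\begin{equation}
V(t)\le V(0)\,a_{\dS}(t)^3\le V(0)\,e^{3t/r_{\mathrm{app}}}.\label{eq:rapp}
\end{equation}
At a bounce, where $K=0$, the sharp form is $V(t)\le V(0)\cosh^3(t/\ell)$.

Equation~(\ref{eq:rapp}) also limits the duration of phantom mimicry. Let $H_0>0$ and $\Omega_k=-(H_0\ell)^{-2}$. Suppose that on $[0,t]$ the mean expansion follows the flat phantom law $H=H_0a^\epsilon$, with $\epsilon=\frac32|1+\omega|$. Setting $u=\epsilon\ln a$, we have $\epsilon H_0t=1-e^{-u}$. The bound $\ln a\le H_*t$ then gives
\begin{equation}
1+\frac u2\le\frac{u}{1-e^{-u}}\le\sqrt{1+|\Omega_k|}\le1+\frac{|\Omega_k|}{2},
\end{equation}
and therefore
\begin{equation}
\tfrac32\,|1+\omega|\,\ln a\le|\Omega_k| .
\end{equation}
The initial curvature thus bounds the number of phantom e-folds, whatever backreaction develops later, as long as $\beta=1$. Here $\omega$ describes the total expansion. A reconstructed dark-energy component may have $\omega<-1$ while $H$ decreases, and this estimate does not constrain it.

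For a flat initial metric, no gain over $e^{H_0t}$ is possible, and no assumption on $\beta$ is needed. To see this, apply Eq.~(\ref{eq:tube}) in the cover $\mathbb R^3$:
\begin{equation}
\frac{4\pi}{3}D^3-|P(0)|\le4\pi\int_0^D\overline{(L+bs)^2}\,ds .
\end{equation}
Letting $D\to\infty$, as in Wang's proof of the Willmore inequality \cite{Wang}, gives $\overline{b^2}\ge1$. Equation~(\ref{eq:b}) yields $a\le1+H_0Y$, and hence
\begin{equation}
V(t)\le V(0)\,e^{3H_0t}.
\end{equation}
Toroidal quotients of the flat de Sitter slicing attain this bound.

\section{Discussion: Contraction and Optimality}
Positive curvature differs from the flat case because a spherical universe can raise its density by contracting and then bounce. Two FLRW examples show that the theorems must allow for this.

The first obeys the DEC. Fix $0<\beta_0<1$ and start at the dust turnaround of Ref.~\cite{CL}, with $a=1$ and $H_0=0$. On the contracting branch take
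\begin{equation}
\rho(a)=3\ell^{-2}\min\{a^{-3},\beta_0^{-2}\},
\end{equation}
with the corner in $\ln\rho$ versus $\ln a$ slightly rounded so that $-1\le\omega\le0$. Then $\dot a^2=\rho a^2/3-\ell^{-2}$ is positive for $\beta_0<a<1$ and has simple zeros at both ends. The universe therefore bounces at $a=\beta_0$ at a finite time $t_b$. Keeping $\rho$ constant afterwards gives the smooth continuation
\begin{equation}
a(t)=\beta_0\cosh\frac{t-t_b}{\beta_0\ell}.
\end{equation}
Its growth rate is $1/(\beta_0\ell)$, exactly the value of $H_*$ in Theorem~1. For round data with $H_0=0$, the exponential rate in that theorem is thus optimal for every contraction factor, even under the DEC.

The second example shows that the alternative left by the Corollary can occur. Set $\ell=1$ and consider the de Sitter bounces
\begin{equation}
a_j(t)=2^{-j}\cosh\big[2^j(t-t_j)\big],\qquad j=0,1,\dots,
\end{equation}
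with $t_0=0$. Choose $t_{j+1}$ so that the expanding branch of $a_j$ meets the contracting branch of $a_{j+1}$ at height $j+2$, and switch branches there. Since $t_{j+1}-t_j=O(j2^{-j})$, the total duration $T$ is finite.

By Eq.~(\ref{eq:flrw}), the NEC for $\phi=\ln a$ reads $\ddot\phi\le e^{-2\phi}$, and each $\phi_j=\ln a_j$ saturates it. Near a junction, replace $\min\{\phi_j,\phi_{j+1}\}$ by
\begin{equation}
\phi=\tfrac12\big[\phi_j+\phi_{j+1}-\psi(\phi_j-\phi_{j+1})\big],
\end{equation}
where $\psi(s)\ge|s|$ is smooth and convex, and equals $|s|$ outside a small interval. Then $\phi\le\min\{\phi_j,\phi_{j+1}\}$, and $\ddot\phi$ is at most a convex combination of $e^{-2\phi_j}$ and $e^{-2\phi_{j+1}}$. The NEC is therefore preserved. The volume is unbounded on $[0,T)$, while $\inf_tv=0$ on every comoving line. Hence the hypotheses (i)--(iii) cannot simply be omitted from Theorem~2.

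We do not claim that the dependence on $\mu<1$ is optimal. Nor do our volume estimates exclude a rip confined to a set of worldlines of measure zero.

\section{Conclusion}
The limits on curvature-induced phantom mimicry do not depend on homogeneity or isotropy. Among universes that obey the NEC, start from given non-contracting closed FLRW data and keep their comoving areas at least at their initial size, de Sitter space has the largest volume at every time. It is the only one that attains this volume, and its radius is that of the initial apparent horizon. For arbitrary data on any compact three-manifold, a Big Rip at a finite time that affects a positive fraction of the comoving elements requires a genuine violation of the NEC, and hence of the DEC.

\appendix
\section{Volume outside the light cone}
\label{sec:app}
We prove Eq.~(\ref{eq:tube}). Let $q\in W_D$, let $x\in P(0)$ be a nearest point to $q$, and let $\alpha:[0,d]\to S_0$ be a unit-speed minimizing geodesic from $x$ to $q$. Since $x\in\partial P(0)$, we can write $x=F(0,\hat e)$ with $\hat e\in G_0$. Fix any such $\hat e$. For small $\delta>0$, the open ball $B$ of radius $\delta$ around $\alpha(\delta)$ is disjoint from $P(0)$ and has $x$ on its smooth boundary.

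We first show that $\alpha'(0)=\nu$ and that $x$ is not conjugate to $o$. Take an event $\tilde o$ on the ray strictly between $o$ and $x$. It is not conjugate to $x$. The nearby past rays from $\tilde o$ therefore cut $S_0$ in a smooth surface $\tilde\Sigma\subset P(0)$ through $x$, with unit normal $\nu$. This surface avoids $B$, so it is tangent to $\partial B$ and $\alpha'(0)=\pm\nu$. By the Gauss lemma, a small displacement of $x$ along $-\nu$ enters $I^-(\tilde o)$. Hence $\alpha'(0)=\nu$.

The tangency also bounds the shape operator $\nabla\nu$ of $\tilde\Sigma$ at $x$ from below, independently of $\tilde o$. Let $\tilde A$ be the Jacobi matrix based at $\tilde o$, with the same affine scale as $A$. On the plane $\nu^\perp$ at $x$,
\begin{equation}
\tilde A'\tilde A^{-1}=E(0)\,(\nabla\nu-K).\label{eq:shape}
\end{equation}
This symmetric matrix is bounded below. By Eq.~(\ref{eq:focus}) applied at $\tilde o$, its trace is at most $2/\tilde\lambda$, where $\tilde\lambda$ is the affine distance from $\tilde o$ to $x$. It thus remains bounded as $\tilde o\to o$. Passing to the limit gives $|A'y|\le C|Ay|$ at $x$ for every screen vector $y$. A nonzero Jacobi field cannot vanish together with its derivative, so $A$ is invertible at $x$.

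It follows that $F(0,\cdot)$ embeds a neighborhood of $\hat e$ as a smooth surface $\Sigma\subset P(0)$ with normal $\nu$. Let $h$ be its mean curvature at $x$. The trace of Eq.~(\ref{eq:shape}), now for $A$, together with Eq.~(\ref{eq:focus}), gives
\begin{equation}
\frac{rh}{2}=\frac{r'}{E(0)}+\frac r2\tr_{\nu^\perp}K\le\frac1{E(0)}+H_0L=b .
\end{equation}

Because $\alpha$ minimizes the distance from $\Sigma$, it has no focal point before $q$. Let $J(s)^2$, with $J\ge0$, be the volume Jacobian along $\alpha$ of the smooth map
\begin{equation}
\Psi(\hat e,s)=\exp^{g_0}_{F(0,\hat e)}(s\nu).
\end{equation}
Then $J(0)=r$ and $J'(0)=rh/2\le b$. The Riemannian Riccati equation and $\Ric(g_0)\ge2k\,g_0$ give $J''+kJ\le0$ on $[0,d)$. Since $s_k\ge0$ on $[0,D]$, variation of constants yields
\begin{equation}
0\le J(d)\le r\,c_k(d)+b\,s_k(d).
\end{equation}

This bound holds at every pair $(\hat e,d)\in G_0\times(0,D]$ for which $\Psi(\hat e,d)$ lies at distance exactly $d$ from $P(0)$. These pairs form a Borel set whose image contains $W_D$. The area formula now gives Eq.~(\ref{eq:tube}).

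\end{document}
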